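\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Dimension and quasi-isometry of group pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\numberwithin{equation}{section}
\newcommand{\enum}{\rm{(\roman*)}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfFP}{\mathsf{FP}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calFP}{{\mathcal{F}\langle\mathcal{P}\rangle}}
\newcommand{\calFQ}{{\mathcal{F}\langle\mathcal{Q}\rangle}}
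\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We construct strongly quasi-isometric group pairs of which one acts cocompactly on a contractible $2$-complex with peripheral stabilisers, whereas the other has no action with peripheral stabilisers on any finite-dimensional rationally acyclic complex. The groups can be chosen torsion-free, or of type~$\sfF_\infty$. In contrast, we prove quasi-isometry invariance of Bredon finiteness properties, and of finite values of Bredon dimension, for large classes of collections that need not be malnormal.
\end{abstract}

\maketitle

\section{Introduction}

There are two basic ways for a classifying space to be small: it can have finitely many cells in each dimension, or it can be finite-dimensional. The first property depends only on the quasi-isometry type of the group~\cite{Alonso}. For the second, the fundamental result is as follows. Throughout, $R$ is a non-zero commutative ring.

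\begin{thm}[Sauer~\cite{Sauer}]
\label{thm:Sauer}
Let $G$ and $H$ be quasi-isometric finitely generated groups. If $\cd_R G$ and $\cd_R H$ are finite, then they are equal.
\end{thm}

This extends work of Gersten, and other approaches are given in~\cite{XinLi,Margolis,Weis}. It leaves the problem of whether the finiteness of the dimension, or type~$\sfF$, is itself geometric once torsion is excluded or made harmless by rational coefficients (compare~\cite[Chapter~9]{DK}). We study these questions relative to a collection of subgroups.

A \emph{group pair} $(G,\calP)$ is a finitely generated group together with a finite non-empty list of subgroups, which need not be finitely generated. A subgroup is \emph{peripheral} if it is conjugate into a member of~$\calP$, and $\calFP$ is the family of peripheral subgroups. A \emph{quasi-isometry of pairs} is a quasi-isometry of groups under which every coset on either side is at uniformly bounded Hausdorff distance from a coset on the other side~\cite{survey}. It is \emph{strong} if the cosets can be matched bijectively in this way~\cite{LSS}. Hughes, Mart\'inez-Pedroza, and S\'anchez Salda\~na ask which properties of pairs are invariant, and name relative finiteness properties and relative dimension among the candidates~\cite[Section~2]{survey}.

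\subsection*{Relative dimension}
Let $\dim(G,\calP)$ be the least dimension of a contractible $G$-CW-complex all of whose stabilisers are peripheral. For $\calP=\{1\}$ this is the geometric dimension of~$G$. Its finiteness is the first level of Kropholler's hierarchy over the family~$\calFP$~\cite{Kropholler}. No condition is imposed on fixed-point sets, so it should be distinguished from the Bredon dimension below.

Our main result is that the relative versions of the above questions, and of Theorem~\ref{thm:Sauer}, fail for this dimension.

\begin{thm}[Theorem~\ref{thm:pairs} and Corollary~\ref{cor:examples}]
\label{thm:main}
There are strongly quasi-isometric pairs $(G,\calP)$ and $(H,\calQ)$ with the following properties:
\begin{enumerate}[label=\enum]
\item $H$ acts cocompactly on a contractible $2$-complex with peripheral stabilisers;
\item $G$ does not act with peripheral stabilisers on any finite-dimensional $\IQ$-acyclic $G$-CW-complex.
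\end{enumerate}
The groups $G$ and $H$ can be chosen of type~$\sfF_\infty$, or they can be chosen torsion-free. Moreover, for every~$k$ there are strongly quasi-isometric pairs, with $G$ and $H$ of type~$\sfF$, such that \textup{(i)} holds and $2k\le\dim(G,\calP)<\infty$.
\end{thm}

The simplest example is $G=T\times\IZ$ and $H=\wt T$, where $T$ is Thompson's circle group and $\wt T$ is its lift to the line, each taken relative to Thompson's group~$F$. That bounded central extensions are quasi-isometric to products is classical~\cite{Gersten}, and the powers of the Euler class of~$T$ are non-zero by work of Ghys and Sergiescu~\cite{GS}. We observe that these powers obstruct actions of~$T\times\IZ$, and that passing to~$\wt T$ reduces the dimension all the way to two. The same example gives a statement that does not mention pairs.

\begin{cor}[Corollary~\ref{cor:absolute}]
Among groups of type~$\sfF_\infty$, the existence of an action on a finite-dimensional contractible complex whose stabilisers contain no non-abelian free subgroup is not a quasi-isometry invariant.
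\end{cor}

\subsection*{Bredon finiteness properties}
Li and S\'anchez Salda\~na proved that the finiteness properties of pairs pass to quasi-retracts. They deduced the same for the Bredon properties $\calFP$-$\sfF_n$ and $\calFP$-$\sfFP_n$ when both collections are malnormal~\cite{LSS}. Some hypothesis is needed, as the groups of Leary and Nucinkis show (\cite{LN}, see~\cite[Section~2]{survey}).

We call a pair \emph{closed} if, for every intersection~$K$ of finitely many stabilisers of cosets, each finite $K$-orbit of cosets is a single point. This holds for every collection of root-closed subgroups, however their conjugates intersect. The slightly larger class of \emph{tame} pairs (Definition~\ref{defn:tame}) also contains all malnormal pairs. We use \emph{weak quasi-retracts} (Definition~\ref{defn:maps}), which include the quasi-retracts of~\cite{LSS} and all quasi-isometric pairs.

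\begin{thm}[Theorem~\ref{thm:Fn}]
\label{thm:Fn_intro}
Let $(G,\calP)$ be a tame pair that is a weak quasi-retract of an arbitrary pair $(H,\calQ)$, and let $n\ge1$. Then the following hold:
\begin{enumerate}[label=\enum]
\item If $H$ is of type $\calFQ$-$\sfF_n$, then $G$ is of type $\calFP$-$\sfF_n$;
\item If $H$ is of type $\calFQ$-$\sfFP_n$ over~$R$, then $G$ is of type $\calFP$-$\sfFP_n$ over~$R$.
\end{enumerate}
\end{thm}

All pairs in Theorem~\ref{thm:main} are closed and of Bredon type~$\sfF_\infty$. So the failure there is caused neither by the Leary--Nucinkis phenomenon nor by a lack of finiteness.

\subsection*{Bredon dimension}
Write $\cd_R^{\calP}G$ for the Bredon cohomological dimension of~$G$ over~$R$ with respect to~$\calFP$. For this dimension, Sauer's theorem does extend. We say that a pair satisfies the \emph{chain condition} if every ascending chain of finite intersections of stabilisers of cosets stabilises.

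\begin{thm}[Theorem~\ref{thm:cd}]
\label{thm:cd_intro}
Let $(G,\calP)$ be a closed pair with the chain condition that is a weak quasi-retract of an arbitrary pair $(H,\calQ)$. If $\cd_R^{\calP}G$ is finite, then $\cd_R^{\calP}G\le\cd_R^{\calQ}H$.
\end{thm}

The proof of Theorem~\ref{thm:Fn_intro} follows the strategy of~\cite{Alonso,LSS}, using a criterion in the spirit of Fluch and Witzel's Bredon version of Brown's criterion~\cite{FW}. Related complexes of cosets appear in~\cite{MPP}, and the coarse nature of intersection patterns of conjugates is exploited in~\cite{AMP}. The proof of Theorem~\ref{thm:cd_intro} applies Sauer's top-degree argument to one Weyl group at a time.

We do not settle the absolute problem, that is, the case of trivial collections: the complex in Theorem~\ref{thm:main}~(i) has infinite edge stabilisers. Nor do we decide whether the finiteness assumption in Theorem~\ref{thm:cd_intro} can be dropped.

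\section{Quasi-isometry of group pairs}

For pairs $(G,\calP)$ and $(H,\calQ)$, we write $V\coloneqq\coprod_{P\in\calP}G/P$ and $W\coloneqq\coprod_{Q\in\calQ}H/Q$. Elements of~$V$ are also regarded as subsets of~$G$, and groups carry left-invariant word metrics. Since $\calP$ is finite, every ball in~$G$ meets only finitely many elements of~$V$. For a non-empty finite tuple~$\sigma$ in~$V$, let $G_\sigma$ be the subgroup fixing each entry.

\begin{defn}
\label{defn:maps}
A \emph{map of pairs} $f\colon(G,\calP)\to(H,\calQ)$ consists of functions $G\to H$ and $V\to W$, both denoted~$f$, for which there are constants $L,C$ with
\begin{equation}
\label{eqn:Lip}
d(fx,fy)\le L\,d(x,y)+C
\quad\text{and}\quad
d(fx,fA)\le L\,d(x,A)+C
\end{equation}
for all $x,y\in G$ and $A\in V$. The pair $(G,\calP)$ is a \emph{weak quasi-retract} of $(H,\calQ)$ if there are maps of pairs $f\colon(G,\calP)\to(H,\calQ)$ and $g\colon(H,\calQ)\to(G,\calP)$ such that $d(gfx,x)$ is bounded for $x\in G$.
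\end{defn}

Given the first inequality, the second says that the image of the subset~$A$ lies in a uniform neighbourhood of the coset~$fA$. Hence quasi-isometric pairs are weak quasi-retracts of each other.

For a non-empty subset $Z\subset G$, we set
\[
V(Z)\coloneqq\bigl\{A\in V\bigm|\sup_{x\in Z}d(x,A)<\infty\bigr\}.
\]

\begin{lem}
\label{lem:near}
The following hold:
\begin{enumerate}[label=\enum]
\item For a subgroup $K\le G$, the set $V(K)$ is the union of the finite $K$-orbits in~$V$;
\item If all entries of~$\sigma$ lie in~$V(Z)$, then $V^{G_\sigma}\subset V(Z)$;
\item If $(f,g)$ is a weak quasi-retraction, then $f(V(Z))\subset W(fZ)$ and $g(W(fZ))\subset V(Z)$.
\end{enumerate}
\begin{proof}
(i) We have $d(k,A)=d(1,k^{-1}A)$, and a set of cosets is finite if and only if all its members meet a common ball.

(ii) For $x\in Z$, the entries of $x^{-1}\sigma$ meet a fixed ball, so this tuple takes only finitely many values. Therefore $Z\subset G_\sigma x_1\cup\dots\cup G_\sigma x_m$ for some $x_i\in G$. If $G_\sigma$ fixes~$A$, then $d(kx_i,A)=d(x_i,A)$ for all $k\in G_\sigma$.

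(iii) This follows from~\eqref{eqn:Lip} and the equality $V(gfZ)=V(Z)$.
\end{proof}
\end{lem}

\begin{defn}
\label{defn:tame}
The pair $(G,\calP)$ is \emph{closed} if $V(G_\sigma)=V^{G_\sigma}$ for every~$\sigma$. It is \emph{tame} if, for every~$\sigma$, either this equality holds or the cosets in $V^{G_\sigma}$ have an element of~$G$ in common.
\end{defn}

\begin{ex}
\begin{enumerate}[label=\enum]
\item Suppose that every $P\in\calP$ is \emph{root-closed}, i.e., $x^m\in P$ with $m\ge1$ implies $x\in P$. If a coset has finite $K$-orbit, then it is fixed by a power of each $k\in K$, hence by~$k$. So the pair is closed. This covers kernels of maps to torsion-free groups, as well as retracts and centralisers in groups with unique roots. In particular, it covers parabolic subgroups of right-angled Artin groups.
\item If $\calP$ is malnormal, then all cosets fixed by a non-trivial subgroup coincide as subsets of~$G$. So the pair is tame. If, in addition, the members of~$\calP$ are infinite, then it is closed and satisfies the chain condition.
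\end{enumerate}
\end{ex}

For a set~$U$, let $EU$ be the $\Delta$-complex whose $k$-simplices are all $(k+1)$-tuples in~$U$, repetitions being allowed. Every function $U\to U'$ induces a map $EU\to EU'$. Any two such maps $a,b$ are joined by the \emph{prism homotopy}, which sweeps $(u_0,\dots,u_k)$ through the simplices $(au_0,\dots,au_i,bu_i,\dots,bu_k)$. In particular, $EU$ is contractible if $U\neq\emptyset$.

Let $E_rV\subset EV$ consist of the tuples whose entries all lie within distance~$r$ of a common point of~$G$. Translating that point to~$1$ shows that every skeleton of $E_rV$ is cocompact. Every cocompact subcomplex of~$EV$ lies in some~$E_rV$. We write $E_rV(Z)\coloneqq E_rV\cap E(V(Z))$.

\section{Finiteness properties for families}

A model for $E_\calFP G$ is a $G$-CW-complex with peripheral stabilisers in which every peripheral subgroup has contractible fixed-point set. Every $G$-CW-complex with peripheral stabilisers admits a $G$-map to such a model, unique up to $G$-homotopy. Since $(EV)^K=E(V^K)$, the complex~$EV$ is a model.

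A \emph{Bredon module} is a contravariant functor from the category of orbits $G/K$ with $K\in\calFP$ to $R$-modules. The cellular chains of the fixed-point sets of~$EV$ form a free resolution $\underline C_*(EV)$ of the constant module~$\underline R$. A map of Bredon modules $\underline C_k(EV)\to\underline C_l(EV)$ is the same as a $G$-equivariant linear map of ordinary chains that sends each simplex~$\sigma$ to a chain in $E(V^{G_\sigma})$. See~\cite{Lueck} for background.

The group~$G$ is \emph{of type $\calFP$-$\sfF_n$} if some model has cocompact $n$-skeleton. It is \emph{of type $\calFP$-$\sfFP_n$ over~$R$} if $\underline R$ has a free resolution that is finitely generated in degrees~$\le n$. The projective dimension of~$\underline R$ is $\cd_R^\calP G$.

The next lemma is a version of Wall's argument on finite domination~\cite{Wall}.

\begin{lem}
\label{lem:domination}
Let $n\ge 1$. The following hold:
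\begin{enumerate}[label=\enum]
\item If there is a $G$-map $(EV)^{(n)}\to E_rV$ for some~$r$, then $G$ is of type $\calFP$-$\sfF_n$;
\item If there is an augmentation-preserving chain map $\underline C_{\le n}(EV)\to\underline C_*(E_rV)$ for some~$r$, then $G$ is of type $\calFP$-$\sfFP_n$ over~$R$.
\end{enumerate}
\begin{proof}
(i) The $0$-skeleton of~$EV$ is cocompact. Suppose inductively that $1\le m\le n$ and that $Y$ is a model with cocompact $(m-1)$-skeleton. Composing cellular $G$-maps
\[
Y^{(m)}\to(EV)^{(m)}\to(E_rV)^{(m)}\to Y^{(m)}
\]
gives a map~$\psi$ with image in a cocompact subcomplex. Its restriction to $Y^{(m-1)}$ is $G$-homotopic to the inclusion, by a homotopy inside~$Y^{(m)}$. Choose a cocompact subcomplex $Y'\subset Y^{(m)}$ containing $Y^{(m-1)}$ and the images of~$\psi$ and of this homotopy.

The attaching map~$a$ of an $m$-cell with stabiliser~$K$ is homotopic in $(Y')^K$ to $\psi a$, which is nullhomotopic there. Hence $Y^{(m)}$ retracts equivariantly onto~$Y'$, and so $(Y')^K$ is $(m-1)$-connected for every $K\in\calFP$. Attaching cells of dimension~$>m$ to~$Y'$ yields a model with cocompact $m$-skeleton.

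(ii) Let $M_*$ be a free resolution of~$\underline R$ that is finitely generated in degrees $<m$, where $1\le m\le n$. As above, there is an augmentation-preserving chain map $\psi\colon M_{\le m}\to M_*$ such that $\psi(M_m)$ lies in a finitely generated submodule. Let $h$ be a chain homotopy from~$\psi$ to the identity in degrees $<m$. For $x\in M_m$ we have $\partial x=\partial(\psi x+h\partial x)$. Since $M_{m-1}$ is finitely generated, so is $\partial M_m$. This completes the induction step.
\end{proof}
\end{lem}

\begin{defn}
The pair $(G,\calP)$ is \emph{uniformly $(n-1)$-connected} if for every~$r$ there is $s\ge r$ such that, for every non-empty $Z\subset G$ and $0\le k<n$, every map $S^k\to E_rV(Z)$ is nullhomotopic in $E_sV(Z)$. Using reduced $k$-cycles with coefficients in~$R$ in place of spheres defines \emph{uniformly $(n-1)$-acyclic over~$R$}.
\end{defn}

These conditions do not involve the group action. For tame pairs, they characterise the Bredon finiteness properties.

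\begin{thm}
\label{thm:criterion}
Let $(G,\calP)$ be a group pair and let $n\ge1$. If $G$ is of type $\calFP$-$\sfF_n$ (resp.\ $\calFP$-$\sfFP_n$ over~$R$), then the pair is uniformly $(n-1)$-connected (resp.\ uniformly $(n-1)$-acyclic over~$R$). The converse holds if the pair is tame.
\begin{proof}
Let $Y$ be a model with cocompact $n$-skeleton. Choose cellular $G$-maps $a\colon EV\to Y$ and $b\colon Y\to EV$ and a $G$-homotopy from~$ba$ to the identity. Given~$r$, choose $s\ge r$ such that $E_sV$ contains $b(Y^{(n)})$ and the track of $(E_rV)^{(n-1)}$ under the homotopy. For $K\in\calFP$ and $k<n$, every $k$-sphere~$u$ in $(E_rV)^K$ is then nullhomotopic in $(E_sV)^K$. Indeed, we may take $u$ cellular, and $au$ is nullhomotopic in $(Y^{(n)})^K$.

A sphere in $E_rV(Z)$ involves a finite tuple~$\sigma$ of vertices. It lies in $(E_rV)^{G_\sigma}$ and is thus nullhomotopic in $(E_sV)^{G_\sigma}$. The latter is contained in $E_sV(Z)$ by Lemma~\ref{lem:near}~(ii).

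Conversely, suppose that the pair is tame and uniformly $(n-1)$-connected. We construct $G$-maps $\varphi\colon(EV)^{(k)}\to E_{r_k}V$ for $k\le n$, starting with the identity on vertices and $r_0=0$. Given~$r_{k-1}$, let $r_k$ be the constant provided by uniform connectivity. Let $\sigma$ represent an orbit of $k$-simplices and set $K\coloneqq G_\sigma$. The restriction of~$\varphi$ to $\partial\sigma$ is a sphere in $(E_{r_{k-1}}V)^K$, and we claim that it is nullhomotopic in $(E_{r_k}V)^K$.

If $V^K=V(K)$, this is uniform connectivity for $Z=K$. Otherwise the cosets in~$V^K$ have a common element, and $(E_{r_k}V)^K=E(V^K)$ is contractible. So $\varphi$ extends over~$\sigma$, and equivariantly over its orbit. Lemma~\ref{lem:domination} now applies.

For the homological statements, replace $Y$ by a free resolution, $G$-maps and $G$-homotopies by chain maps and chain homotopies of Bredon modules, and spheres by reduced cycles. Each step remains valid.
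\end{proof}
\end{thm}

\section{Quasi-isometry invariance}

In this section, $(f,g)$ exhibits $(G,\calP)$ as a weak quasi-retract of $(H,\calQ)$.

\subsection{Bredon finiteness properties}

\begin{thm}
\label{thm:Fn}
Suppose that $(G,\calP)$ is tame and let $n\ge1$. If $H$ is of type $\calFQ$-$\sfF_n$ (resp.\ $\calFQ$-$\sfFP_n$ over~$R$), then $G$ is of type $\calFP$-$\sfF_n$ (resp.\ $\calFP$-$\sfFP_n$ over~$R$).
\begin{proof}
By Theorem~\ref{thm:criterion}, it suffices to show that uniform connectivity and uniform acyclicity pass from $(H,\calQ)$ to $(G,\calP)$. Fix~$r$. By~\eqref{eqn:Lip} and Lemma~\ref{lem:near}~(iii), there is~$r'$ such that $f$ maps $E_rV(Z)$ into $E_{r'}W(fZ)$ for all~$Z$. Let $s'$ be the constant associated to~$r'$ for $(H,\calQ)$. Similarly, there is~$s$ such that $g$ maps $E_{s'}W(fZ)$ into $E_sV(Z)$ for all~$Z$.

If $d(x,A)\le r$, then $d(x,gfA)$ is bounded in terms of~$r$. After enlarging~$s$, the prism homotopy from the identity to~$gf$ therefore moves $E_rV(Z)$ inside $E_sV(Z)$. Thus the inclusion $E_rV(Z)\to E_sV(Z)$ is homotopic to the composition
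\[
E_rV(Z)\xrightarrow{f}E_{r'}W(fZ)\hookrightarrow E_{s'}W(fZ)\xrightarrow{g}E_sV(Z).
\]
The middle map kills spheres (resp.\ reduced cycles) of dimension~$<n$.
\end{proof}
\end{thm}

\subsection{Bredon dimension}
We first transport a finite-length resolution from~$H$ to~$G$. Equivariance is lost, but only finitely many local patterns occur.

\begin{lem}
\label{lem:transport}
Suppose that $(G,\calP)$ is closed and $\cd_R^\calQ H\le m$. Then there are $R$-linear endomorphisms $\Phi$ and $\Psi$ of $C_*(EV;R)$, of degrees $0$ and~$1$, satisfying the following:
\begin{enumerate}[label=\enum]
\item $\id-\Phi=\partial\Psi+\Psi\partial$, and $\Phi=0$ in degrees $>m$;
\item For every simplex~$\sigma$, the chains $\Phi\sigma$ and $\Psi\sigma$ lie in $E(V^{G_\sigma})$;
\item For every simplex~$\sigma$, the set $\{x^{-1}\Phi(x\sigma),\ x^{-1}\Psi(x\sigma)\mid x\in G\}$ is finite.
\end{enumerate}
\begin{proof}
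By factoring through a projective resolution of length~$\le m$, we find an endomorphism~$\pi$ of $\underline C_*(EW)$ that vanishes in degrees $>m$, and a chain homotopy~$h$ with $\id-\pi=\partial h+h\partial$. Let $p$ be the prism operator with $\id-gf=\partial p+p\partial$. Set $\Phi\coloneqq g\pi f$ and $\Psi\coloneqq p+ghf$. Then (i) holds.

The entries of~$f\sigma$ lie in $W(fG_\sigma)$. The vertices of $\pi f\sigma$ and $hf\sigma$ are fixed by $H_{f\sigma}$, so they also lie in $W(fG_\sigma)$ by Lemma~\ref{lem:near}~(ii). By Lemma~\ref{lem:near}~(iii), the vertices of $\Phi\sigma$ and $\Psi\sigma$ lie in $V(G_\sigma)=V^{G_\sigma}$. This proves~(ii).

Fix~$\sigma$ and let $x$ vary. The entries of $f(x\sigma)$ lie at bounded distance from the point~$fx$, so $(fx)^{-1}f(x\sigma)$ takes finitely many values. Since $\pi$ and $h$ are $H$-equivariant, the chains $\pi f(x\sigma)$ and $hf(x\sigma)$ have boundedly many terms, coefficients in a fixed finite set, and vertices at bounded distance from~$fx$. Consequently $\Phi(x\sigma)$ and $\Psi(x\sigma)$ have boundedly many terms, coefficients in a fixed finite set, and vertices at bounded distance from~$x$. This proves~(iii).
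\end{proof}
\end{lem}

\begin{thm}
\label{thm:cd}
Suppose that $(G,\calP)$ is closed, satisfies the chain condition, and has $\cd_R^\calP G<\infty$. Then $\cd_R^\calP G\le\cd_R^\calQ H$.
\begin{proof}
Suppose that $n\coloneqq\cd_R^\calP G>\cd_R^\calQ H$, and let $\calL$ be the set of subgroups~$G_\sigma$. Bredon cochains on~$EV$ depend only on the restriction of the coefficients to the full subcategory of orbits $G/K$ with $K\in\calL$. Every module over this subcategory extends to a Bredon module by induction. We may therefore work with modules over the subcategory, and $H^{n+1}$ vanishes for all of them. We show that $H^n$ vanishes too, which is a contradiction.

Fix $K\in\calL$ and set $N\coloneqq N_G(K)/K$. Let $D_*$ be the quotient of $C_*(E(V^K);R)$ by the span of the simplices with stabiliser strictly larger than~$K$. It is a complex of free $RN$-modules. By the chain condition, $K$ is not properly contained in a conjugate of itself. Hence an $RN$-module~$M$ defines a coefficient system with value~$M$ at $G/K$ and value zero at all non-isomorphic orbits. Its cochain complex is $\Hom_{RN}(D_*,M)$. Writing $\mathcal H^*(M)$ for the cohomology of this complex, we get $\mathcal H^{n+1}=0$. So $\mathcal H^n$ preserves surjections.

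We claim that $\mathcal H^n(M)=0$. By Lemma~\ref{lem:transport}~(ii), the operators $\Phi$ and $\Psi$ descend to~$D_*$. Let $B$ be the $RN$-module of functions $N\to R$ with finite image. Then $B\otimes_R D_*$, with the diagonal action, is the complex of functions $N\to D_*$ with finite image. By Lemma~\ref{lem:transport}~(iii), the formulas
\[
\wt\Phi(\sigma)(w)\coloneqq w\Phi(w^{-1}\sigma),\qquad
\wt\Psi(\sigma)(w)\coloneqq w\Psi(w^{-1}\sigma)
\]
define $RN$-maps $D_*\to B\otimes_RD_*$. They satisfy $\iota-\wt\Phi=\partial\wt\Psi+\wt\Psi\partial$, where $\iota$ is the inclusion of the constant functions, and $\wt\Phi=0$ in degree~$n$.

The inclusion of the constants $R\to B$ splits $R$-linearly, so the induced $RN$-map $\Hom_R(B,M)\to M$ is surjective. Thus every class in $\mathcal H^n(M)$ is represented by $c\iota$ for some equivariant cocycle $c\colon B\otimes_RD_n\to M$. But $c\iota=c\wt\Psi\partial$ is a coboundary. This proves the claim.

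Now let $c$ be an $n$-cocycle on~$EV$ with arbitrary coefficients~$\underline M$. By the chain condition, we can well-order the conjugacy classes in~$\calL$ so that larger subgroups come first. For each initial segment, the simplices with stabiliser in that segment form a $G$-subcomplex. We solve $\delta b=c$ on these subcomplexes by transfinite induction, taking unions at limit stages. Suppose that $b$ is defined on the simplices whose stabilisers precede~$K$, and extend it by zero. On the simplices with stabiliser~$K$, the cochain $c-\delta b$ is a cocycle in $\Hom_{RN}(D_n,\underline M(G/K))$. By the claim, we can correct~$b$ on the simplices with stabiliser conjugate to~$K$ so that $\delta b=c$ there as well. Hence $c$ is a coboundary.
\end{proof}
\end{thm}

\section{Failure of invariance}

Let $\mathbb D\coloneqq\IZ[1/2]$. An increasing homeomorphism between intervals is \emph{dyadic} if it is piecewise linear, its breakpoints lie in~$\mathbb D$, its slopes are powers of~$2$, and it maps points of~$\mathbb D$ to points of~$\mathbb D$. Any two non-degenerate compact intervals with endpoints in~$\mathbb D$ are related by a dyadic homeomorphism~\cite[Lemma~4.2]{CFP}.

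Let $\wt T$ be the group of dyadic homeomorphisms of~$\IR$ that commute with $z\colon t\mapsto t+1$. Thompson's group $T=\wt T/\langle z\rangle$ acts on $S^1=\IR/\IZ$. The stabiliser of~$0$, in either group, is Thompson's group~$F$. The groups $F$ and~$T$, and hence~$\wt T$, are of type~$\sfF_\infty$~\cite{Brown}.

\subsection{A two-dimensional action}

A \emph{chart} is a dyadic homeomorphism~$\alpha$ from $[0,1]$ onto an interval in~$\IR$ of length~$<1$. Its \emph{halves} are the charts
\[
\alpha_0(t)\coloneqq\alpha\bigl(t/2\bigr),\qquad \alpha_1(t)\coloneqq\alpha\bigl((1+t)/2\bigr).
\]

\begin{defn}
Let $X$ be the $2$-complex with vertex set~$\mathbb D$ and, for each chart~$\alpha$, an edge~$e_\alpha$ from $\alpha(0)$ to $\alpha(1)$ and a triangle~$\Delta_\alpha$ attached along $e_{\alpha_0}e_{\alpha_1}e_\alpha^{-1}$.
\end{defn}

Elements of~$\wt T$ commute with~$z$, so they take intervals of length~$<1$ to intervals of length~$<1$. Postcomposition thus makes $X$ a $\wt T$-CW-complex. Its quotient is the dunce hat, which also underlies the description of~$F$ as a diagram group~\cite{GubaSapir}.

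\begin{prop}
\label{prop:X}
The complex~$X$ is contractible and has one $\wt T$-orbit of cells in each dimension. Every cell stabiliser fixes a point of~$\mathbb D$ and is isomorphic to~$F$.
\begin{proof}
The action on~$\mathbb D$ is transitive, with stabiliser~$F$. Given a chart~$\alpha$, define a map on $[0,1/2]$ by $t\mapsto\alpha(2t)$, and on $[1/2,1]$ by any dyadic homeomorphism onto $[\alpha(1),\alpha(0)+1]$. It extends to an element of~$\wt T$ that takes the chart $t\mapsto t/2$ to~$\alpha$. So the action on charts is transitive. The stabiliser of $t\mapsto t/2$ consists of the elements fixing $[0,1/2]$ pointwise, and it is isomorphic to~$F$.

Call a chart \emph{standard} if it is an affine map onto an interval $[i2^{-m},(i+1)2^{-m}]$ with $i\in\IZ$ and $m\ge1$. Halves of standard charts are standard. On each of finitely many subintervals with dyadic endpoints, a chart has the form $t\mapsto2^at+b$ with $b\in\mathbb D$. Hence, for large~$j$, all $2^j$ charts obtained from it by halving $j$ times are standard. The least such~$j$ is the \emph{depth} of the chart.

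Let $X_j$ consist of all vertices and of the cells $e_\alpha,\Delta_\alpha$ with $\alpha$ of depth~$\le j$. This is a subcomplex, and $X=\bigcup_jX_j$. If $\alpha$ has depth $j\ge1$, then its halves have depth~$<j$. So the edge~$e_\alpha$ occurs exactly once in the boundary of~$\Delta_\alpha$ and in no other triangle of~$X_j$. Collapsing all these triangles from these free edges is a deformation retraction of $X_j$ onto $X_{j-1}$. Therefore $X\simeq X_0$.

For $m\ge1$, let $X_0^m$ consist of the vertices in $2^{-m}\IZ$, the standard edges of length $\ge2^{-m}$, and the standard triangles~$\Delta_\alpha$ with $\alpha$ of length $>2^{-m}$. Then $X_0^1$ is a line. The complex $X_0^{m+1}$ arises from $X_0^m$ by gluing a triangle along one side to each edge of length~$2^{-m}$, so it deformation retracts onto~$X_0^m$. Hence $X_0=\bigcup_mX_0^m$ is contractible.
\end{proof}
\end{prop}

\subsection{The Euler class}

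Let $e\in H^2(T;\IR)$ be the Euler class of the action on the circle. Up to a non-zero factor, it is represented by the homogeneous cocycle $(x_0,x_1,x_2)\mapsto o(x_0\cdot0,\,x_1\cdot 0,\,x_2\cdot 0)$, where $o\colon(S^1)^3\to\{0,\pm1\}$ is the orientation cocycle~\cite{Iozzi}. Ghys and Sergiescu showed that $H^*(T;\IZ)\cong\IZ[\beta,\chi]/(\beta\chi)$, where both generators have degree two and $\chi$ is the integral Euler class~\cite{GS}. As $T$ is of type~$\sfF_\infty$, it follows that
\begin{equation}
\label{eqn:GS}
e^k\neq0\quad\text{for all }k\ge1.
\end{equation}

\begin{lem}
\label{lem:Euler}
Let $\rho\colon G\to T$ be a homomorphism with $\rho^*e^k\ne0$. Let $Y$ be a $\IQ$-acyclic $G$-CW-complex in which every stabiliser preserves a Borel probability measure on~$S^1$. Then $\dim Y\ge2k$.
\begin{proof}
Let $U$ be the $G$-set of Borel probability measures on~$S^1$. The formula
\[
c(\mu_0,\mu_1,\mu_2)\coloneqq\int o\;d(\mu_0\otimes\mu_1\otimes\mu_2)
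\]
defines a $G$-invariant real cocycle on~$EU$. Let $j\colon EG\to EU$ be induced by the orbit map of the Dirac measure at~$0$. The pullback under~$j$ of the cup power~$c^k$ represents a non-zero multiple of $\rho^*e^k$.

Every stabiliser of~$Y$ has non-empty, hence contractible, fixed-point set in~$EU$. So there is a cellular $G$-map $Y\to EU$. Since $Y$ is $\IR$-acyclic and $C_*(EG;\IR)$ is a free $\IR G$-resolution of~$\IR$, we obtain augmentation-preserving equivariant chain maps
\[
C_*(EG;\IR)\to C_*(Y;\IR)\to C_*(EU;\IR).
\]
Their composition is equivariantly chain homotopic to~$j_*$, because $EU$ is contractible. Thus it does not annihilate~$c^k$, and $C_{2k}(Y;\IR)\ne0$.
\end{proof}
\end{lem}

\subsection{The pairs}

Let $\Gamma$ be a finitely generated group with an epimorphism $\rho\colon\Gamma\to T$. Set
\[
G\coloneqq\Gamma\times\IZ,\qquad P\coloneqq\rho^{-1}(F)\times\{0\},\qquad H\coloneqq\Gamma\times_T\wt T.
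\]
The fibre product~$H$ is a central extension of~$\Gamma$ by~$\langle z\rangle$. It acts on~$\IR$ through~$\wt T$, and we let $Q$ be the stabiliser of~$0$. For $\calP\coloneqq\{P\}$ and $\calQ\coloneqq\{Q\}$, the sets of cosets are $V=(\mathbb D/\IZ)\times\IZ$ and $W=\mathbb D$.

\begin{thm}
\label{thm:pairs}
The following hold:
\begin{enumerate}[label=\enum]
\item The pairs $(G,\calP)$ and $(H,\calQ)$ are strongly quasi-isometric;
\item Both pairs are closed, $G$ is of type $\calFP$-$\sfF_\infty$, and $H$ is of type $\calFQ$-$\sfF_\infty$;
\item $H$ acts cocompactly on a contractible $2$-complex with peripheral stabilisers;
\item If $\rho^*e^k\neq0$, then every $\IQ$-acyclic $G$-CW-complex with peripheral stabilisers has dimension~$\ge2k$.
\end{enumerate}
\begin{proof}
(i) Write $\bar x\in\Gamma$ for the image of $x\in H$ and define
\[
f\colon H\to G,\qquad f(x)\coloneqq\bigl(\bar x,\lfloor x\cdot0\rfloor\bigr).
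\]
Since $f(xz)=f(x)\cdot(1,1)$, the map~$f$ is a bijection. Let $S$ be a finite generating set of~$\Gamma$, and lift each $s\in S$ to the element $\tilde s\in H$ with $\tilde s\cdot0\in[0,1)$. Then $x\cdot0\le x\tilde s\cdot0<x\cdot0+1$, so
\[
f(x\tilde s)=f(x)\cdot(s,\varepsilon)\quad\text{with }\varepsilon\in\{0,1\}.
\]
Hence $f$ and $f^{-1}$ are $2$-Lipschitz for the generating sets $\{\tilde s\mid s\in S\}\cup\{z\}$ and $(S\times\{0\})\cup\{(1,1)\}$. A real number is determined by its integer part and its class in $\IR/\IZ$. Therefore $x\cdot0=y\cdot0$ if and only if $f(x)P=f(y)P$. So $f$ maps the cosets of~$Q$ bijectively onto the cosets of~$P$.

(ii) The group~$H$ preserves the order of~$\mathbb D$, so every finite orbit of a subgroup is a point. A peripheral subgroup of~$G$ acts trivially on the factor~$\IZ$ and fixes a point of the circle. It preserves the linear order on the complement of that point, so its finite orbits in~$V$ are points too. Thus both pairs are closed.

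A subgroup of~$G$ is peripheral if and only if it projects trivially to~$\IZ$ and fixes a point of $\mathbb D/\IZ$. Hence $E(\mathbb D/\IZ)\times\IR$ is a model for $E_\calFP G$, where $\IZ$ acts on~$\IR$ by translations. The group~$T$ is transitive on positively cyclically ordered tuples of distinct dyadic points of any given length, so this model has cocompact skeleta. The claim for~$H$ follows from~(i) and Theorem~\ref{thm:Fn}.

(iii) Let $H$ act on~$X$ through the epimorphism $H\to\wt T$ and apply Proposition~\ref{prop:X}.

(iv) The pullback of~$e^k$ to~$G$ is non-zero, because $\Gamma$ is a retract of~$G$. Peripheral subgroups preserve Dirac measures, so Lemma~\ref{lem:Euler} applies.
\end{proof}
\end{thm}

It remains to choose~$\Gamma$.

\begin{cor}
\label{cor:examples}
The group~$\Gamma$ can be chosen so that any one of the following holds:
\begin{enumerate}[label=\enum]
\item $G$ and $H$ are of type~$\sfF_\infty$, and $\rho^*e^k\ne0$ for all~$k$;
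\item $G$ and $H$ are of type~$\sfF$, and $\rho^*e^k\neq0$ for a given~$k$;
\item $G$ and $H$ are torsion-free, and $\rho^*e^k\neq0$ for all~$k$.
\end{enumerate}
\begin{proof}
(i) Take $\Gamma=T$ and use~\eqref{eqn:GS}.

(ii) By~\eqref{eqn:GS}, the class~$e^k$ is non-zero on some finite connected subcomplex of~$BT$. By the finite version of the Kan--Thurston theorem~\cite{Maunder}, every finite connected complex receives a homology isomorphism from a finite aspherical complex. This gives a group~$A_k$ of type~$\sfF$ and a homomorphism $A_k\to T$ under which $e^k$ pulls back non-trivially. Let $\Lambda$ be a free group of finite rank with an epimorphism $\Lambda\to T$, and take $\Gamma\coloneqq A_k*\Lambda$. Then $\Gamma$ is of type~$\sfF$, and so are its extensions $G$ and $H$ by~$\IZ$.

(iii) Let $a_1,a_2,\ldots$ generate the free product~$A$ of all the groups~$A_k$. Let $\rho$ be the homomorphism $A*\Lambda*\langle x,y\rangle\to T$ that extends the given maps and kills the free generators $x$ and~$y$. Choose $u_i\in\Lambda$ with $\rho(u_i)=\rho(a_i)$. The two families
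\[
\bigl(y^ixy^{-i}\bigr)_{i\ge1}\quad\text{and}\quad\bigl(a_iu_i^{-1}x^iyx^{-i}\bigr)_{i\ge1}
\]
are free bases of subgroups of $\ker\rho$; freeness can be checked after retracting to $\langle x,y\rangle$. Let $\Gamma$ be the HNN-extension with stable letter~$t$ conjugating the first family to the second, and set $\rho(t)\coloneqq1$. Then $\Gamma$ is torsion-free and is generated by $\Lambda$, $x$, $y$, and~$t$. The class $\rho^*e^k$ is non-zero because it is non-zero on~$A_k$. Finally, $G$ and $H$ are torsion-free because $\Gamma$ is.
\end{proof}
\end{cor}

In case~(ii), a finite-dimensional free action shows that $\dim(G,\calP)$ is finite. Thus Theorem~\ref{thm:pairs} and Corollary~\ref{cor:examples} together establish Theorem~\ref{thm:main}.

\begin{cor}
\label{cor:absolute}
The groups $\wt T$ and $T\times\IZ$ are quasi-isometric and of type~$\sfF_\infty$. The first acts cocompactly on a contractible $2$-complex whose stabilisers contain no non-abelian free subgroup. The second has no action with such stabilisers on a finite-dimensional $\IQ$-acyclic complex.
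\begin{proof}
The quasi-isometry is given by Theorem~\ref{thm:pairs}~(i). The group~$F$ contains no non-abelian free subgroup~\cite{BS}, so Proposition~\ref{prop:X} provides the action of~$\wt T$. If a subgroup of $T\times\IZ$ contains no non-abelian free subgroup, then neither does its image in~$T$. By a theorem of Margulis~\cite{Margulis}, such a group of circle homeomorphisms preserves a probability measure. The last claim now follows from Lemma~\ref{lem:Euler} and~\eqref{eqn:GS}.
\end{proof}
\end{cor}

\end{document}
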